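\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Gr\"obner Bases for Sufficiently Ample Line Bundles]{Quadratic Gr\"obner Bases for Sufficiently Ample Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sufficiently ample line bundle on a projective scheme over an infinite field embeds the scheme with an ideal that has a quadratic Gr\"obner basis.
Eisenbud, Reeves and Totaro proved this for the high powers of a fixed ample line bundle.
For arbitrary sufficiently ample line bundles, the known results gave weaker properties, such as quadratic generation and the Koszul property.
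Our proof carries the chain decomposition of Br\"and\'en and Solus from lattice points of lecture hall order polytopes to sections of line bundles.
It gives an explicit initial ideal under a finite list of vanishing conditions.
As a consequence, we obtain bounds depending only on the dimension for abelian, Calabi--Yau, Fano and canonically polarized manifolds.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec: introduction}
Let $X$ be a nonempty projective scheme of dimension $n$ over an infinite field $K$, and let $L$ be a line bundle on $X$.
The \emph{section ring} of $L$ is the graded algebra
\[
R(L):=K\oplus\bigoplus_{k\geq1}H^0(X,L^k),
\]
and we write $I_L$ for the kernel of the natural map $\Sym H^0(X,L)\longrightarrow R(L)$.
If $L$ is ample and this map is onto, then $L$ is very ample and $I_L$ is the homogeneous ideal of $X$ in the embedding given by $L$.
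We call $L$ \emph{G-quadratic} if the map is onto and $I_L$ has a Gr\"obner basis of quadrics, for some basis of $H^0(X,L)$ and some term order.
This implies that $R(L)$ is a Koszul algebra, which in turn implies that $I_L$ is generated by quadrics.

There are two ways to make precise the expectation that positive line bundles have these properties.
The first concerns the high powers of one ample line bundle.
For these, Mumford \cite{M70} established quadratic equations and Backelin \cite{B86} the Koszul property.
Eisenbud, Reeves and Totaro \cite{ERT94} found quadratic Gr\"obner bases in generic coordinates, and they also treated Segre products of Veronese embeddings.
Shibuta \cite{S09} later removed the change of coordinates.

The second way, due to Green \cite{G84}, asks for more.
A property holds for every \emph{sufficiently ample} line bundle if there is a line bundle $L_0$ such that it holds for all $L$ with $L\otimes L_0^{-1}$ nef.
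Quadratic generation is known in this sense \cite{G84,SS11}.
So is the Koszul property: on a smooth complex variety, Pareschi \cite{P93} proved it for $\omega_X\otimes H^{n+2}\otimes N$ with $H$ very ample and $N$ nef; see also \cite{IM94} and \cite[Chapter 2]{PP05}.
Quadratic Gr\"obner bases for curves were constructed by Conca, Rossi and Valla \cite{CRV01}.
In higher dimension it has been open, as far as we know, whether every sufficiently ample line bundle is G-quadratic.
The bounds of \cite{ERT94} depend on the ideal with which one starts, so they apply to one finitely generated semigroup of globally generated line bundles at a time.
When the nef cone is not polyhedral, as for the square of an elliptic curve, no such semigroup contains all sufficiently ample line bundles.

In this note we answer the question affirmatively for every projective scheme.
Our starting point is the proof by Br\"and\'en and Solus \cite{BS19} that $s$-lecture hall order polytopes have the integer decomposition property.
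They cut a lattice point as $\lambda=\lambda\wedge s+(\lambda-s)\vee0$ and repeat, which writes it uniquely as the sum of a chain.
Whether a collection is a chain can be checked on pairs, just as for the standard monomials of a quadratic initial ideal.
In Section~\ref{sec: chains} we construct bases of the spaces $H^0(X,L^k)$ to which the same cut applies.
In Section~\ref{sec: grobner} we show that the chains are the standard monomials for a reverse lexicographic order, and that the construction works for every sufficiently ample $L$.

Several other ingredients are borrowed.
For a Veronese ring of a polynomial ring, the cut gives the normal form used in \cite{ERT94}.
Our bases are modeled on Rees decompositions \cite{R56}.
Our vanishing hypothesis is the multigraded regularity of \cite{MS04}, in the form that Hering, Schenck and Smith \cite{HSS06} used to study syzygies.

\section{A Chain Decomposition for Sections of a Line Bundle}
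\label{sec: chains}

\subsection{Truncation of monomials}
\label{subsec: truncation}
Fix $m\geq1$ and let $\N=\{0,1,\ldots\}$.
We order vectors componentwise, and write $\wedge$ and $\vee$ for the componentwise minimum and maximum.
Let $e_1,\ldots,e_m$ be the unit vectors of $\Z^m$, let $\one$ be their sum, and put $|a|:=a_1+\cdots+a_m$.

By a \emph{monomial} we mean, in this section, a commutative monomial in the letters $y_{t,i}$, where $1\leq t\leq m$ and $0\leq i\leq n$.
The letter $y_{t,i}$ has degree $e_t$.
To a monomial $\mu$ we attach two vectors $\min\mu$ and $\max\mu$.
Their $t^{th}$ entries are the smallest and the largest $i$ for which $y_{t,i}$ divides $\mu$.
If there is no such $i$, these entries are $\infty$ and $0$, respectively.

Let $\lambda(\mu)_{t,i}$ be the total exponent of $y_{t,0},\ldots,y_{t,i}$ in $\mu$.
The map $\mu\mapsto\lambda(\mu)$ takes products to sums.
It identifies monomials with the arrays of nonnegative integers that are weakly increasing in $i$.
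These arrays are lecture hall partitions, in the sense of \cite{BL20}, of a disjoint union of $m$ chains whose weights are constant along each chain.
The next lemma is the inductive step of \cite[Theorem 1]{BS19} in this language.

\begin{lem}
\label{lem: cut}
Let $\nu$ be a monomial and let $a\in\N^m$ satisfy $a\leq\deg\nu$.
There is exactly one factorization $\nu=\mu\mu'$ with $\deg\mu=a$ and $\max\mu\leq\min\mu'$.
\end{lem}

\begin{proof}
Regard $a$ as the array with entry $a_t$ in position $(t,i)$.
For $\deg\mu=a$, the condition $\max\mu\leq\min\mu'$ says that $\lambda(\mu)_{t,i}=a_t$ whenever $\lambda(\mu')_{t,i}\neq0$.
Together with $\lambda(\mu)\leq a$ and $\lambda(\mu)+\lambda(\mu')=\lambda(\nu)$, this forces
\[
\lambda(\mu)=\lambda(\nu)\wedge a
\qquad\mbox{and}\qquad
\lambda(\mu')=(\lambda(\nu)-a)\vee0.
\]
Both arrays are nonnegative and weakly increasing in $i$, so they define monomials, and these have the required properties.
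\end{proof}

\subsection{Complete intersections and regularity}
\label{subsec: regularity}
Let $A_1,\ldots,A_m$ be globally generated line bundles on $X$, and put $A^a:=A_1^{a_1}\otimes\cdots\otimes A_m^{a_m}$ for $a\in\Z^m$.
We will choose a section $y_{t,i}\in H^0(X,A_t)$ for each letter, so that a monomial of degree $a$ gives a section of $A^a$.
For $j\in\{0,\ldots,n+1\}^m$, let $Z_j\subseteq X$ be the zero scheme of all the $y_{t,i}$ with $i<j_t$.
Thus $Z_0=X$.

\begin{lem}
\label{lem: sections}
The sections can be chosen so that $Z_j$ is empty when $|j|>n$, and so that
\begin{equation}
\label{eq: sheaves}
0\longrightarrow\OO_{Z_j}\otimes A^{a-e_t}\xrightarrow{\ y_{t,j_t}\ }\OO_{Z_j}\otimes A^a\longrightarrow\OO_{Z_{j+e_t}}\otimes A^a\longrightarrow0
\end{equation}
is exact for all $a\in\Z^m$ and all $j$ and $t$ with $j_t\leq n$.
\end{lem}

\begin{proof}
Choose the sections in the lexicographic order of $(t,i)$.
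When we reach $y_{t,i}$, the schemes $Z_j$ with $j=(j_1,\ldots,j_{t-1},i,0,\ldots,0)$ are already defined, and they have finitely many associated points in total.
As $A_t$ is globally generated and $K$ is infinite, we can take $y_{t,i}$ to vanish at none of them.

With this choice, for every $j$ and every point $z\in Z_j$, the $|j|$ sections defining $Z_j$ form a regular sequence in the maximal ideal of $\OO_{X,z}$.
In particular $|j|\leq n$ if $Z_j\neq\emptyset$.
A regular sequence in a Noetherian local ring remains regular when permuted.
Hence $y_{t,j_t}$ is a nonzerodivisor on $\OO_{Z_j,z}$ for $z\in Z_{j+e_t}$.
At all other points of $Z_j$ it is a unit.
\end{proof}

We fix such a choice and put $\J:=\{j: Z_j\neq\emptyset\}$.
This is a finite order ideal of $\N^m$.
A coherent sheaf $\F$ on $X$ is called \emph{regular} with respect to $A_1,\ldots,A_m$ if
\[
H^p(X,\F\otimes A^{-b})=0
\qquad\mbox{for all $p\geq1$ and all $b\in\N^m$ with $|b|=p$.}
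\]
Only the conditions with $p\leq n$ need to be checked.
The following lemma is proved by Mumford's usual argument.

\begin{lem}
\label{lem: exact}
Let $r\in\N^m$, and suppose that $A^r$ is regular.
For $a\geq r$ and $j_t\leq n$ the sequence
\begin{equation}
\label{eq: sections}
0\longrightarrow H^0(Z_j,A^{a-e_t})\xrightarrow{\ y_{t,j_t}\ }H^0(Z_j,A^a)\longrightarrow H^0(Z_{j+e_t},A^a)\longrightarrow0
\end{equation}
is exact.
In particular, each restriction map $H^0(X,A^r)\longrightarrow H^0(Z_j,A^r)$ is onto.
\end{lem}

\begin{proof}
It is enough to show that $\OO_{Z_j}\otimes A^a$ is regular for all $j$ and all $a\geq r$, since this includes the vanishing of $H^1(Z_j,A^{a-e_t})$.
For $|b|=p\geq1$, the sequence \eqref{eq: sheaves} gives an exact sequence
\[
H^p(Z_j,A^{r-b})\longrightarrow H^p(Z_{j+e_t},A^{r-b})\longrightarrow H^{p+1}(Z_j,A^{r-b-e_t}).
\]
So the case $a=r$ follows by induction on $|j|$.
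Now suppose that $a_t>r_t$ and that the claim holds for $a-e_t$ and all $j$.
An extension of two regular sheaves is regular.
Hence \eqref{eq: sheaves} gives the claim for $a$ by descending induction on $j_t$, beginning with $j_t=n+1$, where $Z_j$ is empty.
\end{proof}

For $a\in\N^m$ define
\[
M_j(a):=\{\mu : \deg\mu=a,\ \min\mu\geq j,\ j\vee\max\mu\in\J\}.
\]

\begin{lem}
\label{lem: basis}
Let $a\in\N^m$ and $j\in\{0,\ldots,n+1\}^m$.
\begin{enumerate}
\item The monomials in $M_j(a)$ restrict to linearly independent elements of $H^0(Z_j,A^a)$.
\item Suppose that $A^r$ is regular.
For each $l\in\J$, let $W_l\subseteq H^0(X,A^r)$ restrict to a basis of $H^0(Z_l,A^r)$.
Then the products $\mu w$, with $\mu\in M_j(a)$ and $w\in W_{j\vee\max\mu}$, restrict to a basis of $H^0(Z_j,A^{r+a})$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j\notin\J$, then $M_j(a)$ and $Z_j$ are empty and there is nothing to prove.
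If $j\in\J$ and $a=0$, then $M_j(a)=\{1\}$ and both statements are clear.
We proceed by induction on $|a|$ and, for fixed $a$, by descending induction on $|j|$.

Let $j\in\J$ and choose $t$ with $a_t>0$.
Separating the monomials that are divisible by $y_{t,j_t}$ from the rest, we get
\[
M_j(a)=y_{t,j_t}M_j(a-e_t)\ \sqcup\ M_{j+e_t}(a).
\]
Here $j\vee\max(y_{t,j_t}\mu)=j\vee\max\mu$ on the first part.
On the second part we have $j\vee\max\mu=(j+e_t)\vee\max\mu$, because $a_t>0$.
So this splitting respects the sets $W_l$ attached to the monomials.

By induction, the products coming from the first part form a basis of the image of the left-hand term of \eqref{eq: sections}, taken in degree $r+a$.
Those coming from the second part map to a basis of the right-hand term.
This proves (2).
The same argument in degree $a$ proves (1), where we need only the left exact sequence of global sections of \eqref{eq: sheaves}.
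\end{proof}

\subsection{Chains of sections}
\label{subsec: chains}
For the rest of this section we assume that
\begin{equation}
\label{eq: hypothesis}
r\in\N^m,\qquad A^r\mbox{ is regular},\qquad s\geq r+\one,\qquad L=A^s.
\end{equation}
By Lemma~\ref{lem: exact} and Lemma~\ref{lem: basis}(1), we can choose each $W_l$ to contain $M_l(r)$.
By Lemma~\ref{lem: basis}(2), the set
\[
\B:=\{\mu w:\mu\in M_0(s-r),\ w\in W_{\max\mu}\}
\]
is a basis of $H^0(X,L)$, and each of its elements determines its pair $(\mu,w)$.
We call $\mu w\in\B$ \emph{plain} if $w\in M_{\max\mu}(r)$.
Lemma~\ref{lem: cut} with $a=s-r$ shows that the plain elements are exactly the monomials in $M_0(s)$.

For $v=\mu w\in\B$ we put $\min v:=\min\mu$.
Since $s-r\geq\one$, this vector has finite entries, and for plain $v$ it agrees with the earlier definition.
For $u,v\in\B$ we write $v\unlhd u$ if
\begin{enumerate}
\item $u$ is plain, and
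\item $\max u\leq\min v$.
\end{enumerate}
On plain elements this is the relation $\unlhd$ of \cite{BS19}, transported by $\lambda$.
It is not reflexive in general.
It is transitive, because $\min u\leq\max u$ for plain $u$.

\begin{thm}
\label{thm: chains}
Assume \eqref{eq: hypothesis} and let $k\geq1$.
The products $u_1u_2\cdots u_k$, taken over all chains
\[
u_1\unlhd u_2\unlhd\cdots\unlhd u_k
\]
in $\B$, form a basis of $H^0(X,L^k)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: basis}(2), the space $H^0(X,L^k)$ has a basis of products $\nu w$, indexed by the pairs with $\nu\in M_0(ks-r)$ and $w\in W_{\max\nu}$.
We give a bijection from chains to such pairs that preserves products.

Given a chain, write $u_1=\mu w$.
The elements $u_2,\ldots,u_k$ are plain, so $\nu:=u_k\cdots u_2\mu$ is a monomial of degree $ks-r$.
We have $\max u_i\leq\min\mu\leq\max\mu$ for $i\geq2$.
Hence $\max\nu=\max\mu$, and $(\nu,w)$ is one of our pairs.

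Conversely, let $(\nu,w)$ be such a pair.
Applying Lemma~\ref{lem: cut} with $a=s$ a total of $k-1$ times, we get a unique factorization $\nu=u_k\cdots u_2\mu$ in which
\[
\deg u_i=s\qquad\mbox{and}\qquad\max u_i\leq\min(u_{i-1}\cdots u_2\mu)\qquad\mbox{for }2\leq i\leq k.
\]
Each $u_i$ is plain, since $\max u_i\leq\max\nu\in\J$.
As $\deg\mu=s-r\geq\one$, we have $\max\mu=\max\nu$, and so $u_1:=\mu w$ lies in $\B$.
By transitivity, the displayed inequalities say precisely that $u_1\unlhd\cdots\unlhd u_k$.
Thus $(\nu,w)$ comes from exactly one chain.
\end{proof}

Theorem~\ref{thm: chains} shows in particular that $R(L)$ is generated in degree one.
We next use it to describe the relations among the generators.

\section{A Quadratic Gr\"obner Basis for Sufficiently Ample Line Bundles}
\label{sec: grobner}
Let $I$ be a homogeneous ideal in a polynomial ring $S$ over $K$, and let $\succ$ be a term order.
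The \emph{initial ideal} $\init_\succ(I)$ is spanned by the leading monomials of the elements of $I$.
A subset of $I$ is a \emph{Gr\"obner basis} if its leading monomials generate $\init_\succ(I)$.
The monomials outside $\init_\succ(I)$ are called \emph{standard}, and their classes form a basis of $S/I$.
Each total order on the variables defines a graded \emph{reverse lexicographic order}.
We need only one of its properties: if $f$ and $g$ are monomials of the same degree, and $g$ contains a variable that is smaller than every variable of $f$, then $f\succ g$.

We first prove that \eqref{eq: hypothesis} makes $L$ G-quadratic.
We then show that every sufficiently ample line bundle satisfies \eqref{eq: hypothesis} for a suitable pair $A_1,A_2$.

\subsection{A reverse lexicographic Gr\"obner basis}
\label{subsec: revlex}
Assume \eqref{eq: hypothesis}, and identify $\Sym H^0(X,L)$ with $S:=K[x_u:u\in\B]$.
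The \emph{weight} of a plain element is the sum of the indices $i$ of its letters $y_{t,i}$, counted with multiplicity.
Fix a total order $<$ on $\B$ that lists the plain elements first, in order of weakly increasing weight.
Order the variables in the same way, and let $\succ$ be the resulting reverse lexicographic order.

Two elements $u,v\in\B$, possibly equal, are \emph{incomparable} if neither $u\unlhd v$ nor $v\unlhd u$ holds.
For such a pair, expand $uv=\sum_{u_1\unlhd u_2}c_{u_1,u_2}u_1u_2$ by Theorem~\ref{thm: chains}, and put
\[
g_{u,v}:=x_ux_v-\sum_{u_1\unlhd u_2}c_{u_1,u_2}x_{u_1}x_{u_2}\in I_L.
\]

\begin{thm}
\label{thm: grobner}
Let $A_1,\ldots,A_m$ be globally generated line bundles on $X$, and let $r\in\N^m$ be such that $A^r$ is regular with respect to them.
Then $L=A^s$ is G-quadratic for every $s\geq r+\one$.
More precisely, the quadrics $g_{u,v}$ form a Gr\"obner basis of $I_L$ with respect to $\succ$, and
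\[
\init_\succ(I_L)=\langle x_ux_v: u,v\in\B\mbox{ are incomparable}\rangle.
\]
\end{thm}

\begin{proof}
Let $J$ denote the ideal on the right.
Take an incomparable pair with $u\leq v$.
We claim that
\begin{equation}
\label{eq: lower}
uv\in\sum_{u'<u}u'\cdot H^0(X,L).
\end{equation}
If $u$ is not plain, then every plain element is smaller than $u$.
In this case \eqref{eq: lower} follows from Theorem~\ref{thm: chains}, since every chain $u_1\unlhd u_2$ contains a plain element.

Suppose that $u$ is plain.
Since $v\unlhd u$ fails, there is a $t$ for which $i:=(\min v)_t$ is smaller than $l:=(\max u)_t$.
Write $u=y_{t,l}\mu$ with $\mu$ a monomial, and $v=y_{t,i}f$ with $f\in H^0(X,A^{s-e_t})$.
Then
\[
uv=(y_{t,i}\mu)\cdot(y_{t,l}f).
\]
The monomial $u':=y_{t,i}\mu$ has degree $s$ and satisfies $\max u'\leq\max u\in\J$, so it is a plain element of $\B$.
Its weight is smaller than that of $u$.
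This proves \eqref{eq: lower}.

By \eqref{eq: lower}, the monomial $x_ux_v$ is congruent modulo $I_L$ to a linear combination of quadratic monomials, each containing a variable smaller than both $x_u$ and $x_v$.
Hence $J\subseteq\init_\succ(I_L)$.

Now consider a monomial of positive degree outside $J$.
Any two of its factors are comparable, so by transitivity they can be arranged in a chain.
By Theorem~\ref{thm: chains}, the monomials outside $J$ are therefore linearly independent modulo $I_L$.
They include the standard monomials, which span $S/I_L$.
So the two sets of monomials coincide, and $J=\init_\succ(I_L)$.
Finally, $x_ux_v$ is the only nonstandard monomial of $g_{u,v}$, so it is the leading monomial.
\end{proof}

For example, let $X$ be an elliptic curve, let $m=1$, and let $A_1$ have degree two, with sections $y_0$ and $y_1$.
Take $r=2$ and $s=3$, and complete $y_0^2,y_0y_1,y_1^2$ to a basis of $H^0(X,A_1^2)$ by a section $w$.
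We may then take
\[
\B=\{y_0^3,\ y_0^2y_1,\ y_0y_1^2,\ y_1^3,\ y_0w,\ y_1w\}.
\]
All six elements $v$ satisfy $v\unlhd y_0^3$.
For each of the other three plain elements $u$, we have $v\unlhd u$ only for $v=y_1^3$ and $v=y_1w$.
This gives twelve chains $u_1\unlhd u_2$.
The remaining nine pairs index the nine quadrics that define an elliptic normal sextic.

\subsection{Factoring a sufficiently ample line bundle}
\label{subsec: factoring}
The condition on $s$ in Theorem~\ref{thm: grobner} does not involve the degrees of the bundles $A_t$ or the number of their sections.
We are therefore free to let these bundles vary with $L$.
We will take two of them, both close to $L^{1/(n+3)}$.

Fix a very ample line bundle $H$ on $X$, and write $\equiv$ for numerical equivalence.
For a line bundle $M$ and an integer $d$, we write $M\geq d$ if $M\otimes H^{-d}$ is nef.
We use three standard facts.
They are usually stated over an algebraically closed field, and they pass to $K$ by base change.
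\begin{enumerate}
\item[(a)] There is an integer $d_0\geq1$ such that $H^p(X,M)=0$ for all $p\geq1$ and all $M\geq d_0$.
This is Fujita's vanishing theorem \cite{F83}; see also \cite[Theorem 1.4.35]{L04}.
\item[(b)] If $H^p(X,M\otimes H^{-p})=0$ for all $p\geq1$, then $M$ is globally generated.
This is Mumford's theorem; see \cite[Section 1.8]{L04}.
By (a), it applies whenever $M\geq d_0+n$.
\item[(c)] The group $N^1(X)$ of line bundles modulo numerical equivalence is finitely generated \cite{K66}.
\end{enumerate}
By (c), there is a finite set $\mathcal{E}$ of line bundles that represents all classes of $N^1(X)/(n+3)N^1(X)$.
Choose an integer $h\geq0$ such that $E\geq-h$ and $E^{-1}\geq-h$ for all $E\in\mathcal{E}$, and put
\[
d:=d_0+n+(n+1)h.
\]

\begin{thm}
\label{thm: main}
Every sufficiently ample line bundle on a projective scheme $X$ over an infinite field is G-quadratic.
More precisely, if $L\geq(n+3)d+h$, then $L$ is very ample, $R(L)$ is generated in degree one, and $I_L$ has a quadratic reverse lexicographic Gr\"obner basis in suitable coordinates.
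\end{thm}

\begin{proof}
Choose $E\in\mathcal{E}$ and a line bundle $A_1$ with $L\equiv A_1^{n+3}\otimes E$, and put $A_2:=L\otimes A_1^{-(n+2)}$.
Then
\[
L=A_1^{n+2}\otimes A_2
\qquad\mbox{and}\qquad
A_2\equiv A_1\otimes E.
\]
We have $A_1^{n+3}\equiv L\otimes E^{-1}\geq(n+3)d$.
Hence $A_1\geq d$ and $A_2\geq d-h\geq d_0+n$, so both bundles are globally generated by (b).

Let $r=(n+1,0)$.
If $b\in\N^2$ and $1\leq|b|\leq n$, then
\[
A^{r-b}\equiv A_1^{n+1-|b|}\otimes E^{-b_2}\geq d-nh\geq d_0.
\]
By (a), the bundle $A^r$ is regular with respect to $A_1,A_2$.
So Theorem~\ref{thm: grobner} applies with $s=(n+2,1)$.
As $L$ is ample and $R(L)$ is generated in degree one, $L$ is very ample.
\end{proof}

The threshold in Theorem~\ref{thm: main} depends on $X$ through $d_0$ and $h$.
We do not know whether all the adjoint bundles in Pareschi's theorem are G-quadratic.
For powers of one ample line bundle, Theorem~\ref{thm: grobner} gives the following effective bound, which requires no divisibility of the exponent.

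\begin{cor}
\label{cor: effective}
Let $M$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$.
Let $f\geq1$ be such that $M^f\otimes\omega_X^{-1}$ is ample and $M^a$ is globally generated for all $a\geq f$.
Then $M^k$ is G-quadratic for all $k\geq(2n+3)f$.
One can take $f=2$ if $X$ is an abelian variety, and $f=\binom{n+1}{2}+2$ if $\omega_X$ is isomorphic to $\OO_X$, $M$ or $M^{-1}$.
\end{cor}

\begin{proof}
Write $k=cf+e$ with $f\leq e<2f$, so that $c\geq2n+2$.
Put $A_1=M^f$, $A_2=M^e$ and $r=(2n+1,0)$.
For $b\in\N^2$ with $|b|\leq n$, the bundle $A^{r-b}$ is a power of $M$ with exponent at least $f$.
By Kodaira vanishing it has no higher cohomology.
So Theorem~\ref{thm: grobner} applies with $s=(c,1)$.
On an abelian variety, $M^a$ is globally generated for $a\geq2$.
The remaining cases follow from the theorem of Angehrn and Siu \cite{AS95} that $\omega_X\otimes M^a$ is globally generated for $a>\binom{n+1}{2}$.
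\end{proof}

\end{document}
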